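\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\usepackage{titlesec}
\titleformat*{\paragraph}{\itshape\mdseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{An elementary count of the simplicial spanning trees\\ of a random Steiner complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random Steiner complex is a $d$-dimensional simplicial complex on $n$ vertices whose top faces come from $k$ independent Steiner systems. Rosenthal and Tenenbaum showed that for $k>4d^2+d+2$ its weighted number of simplicial spanning trees is $(\xi_{d,k}+o(1))^{\binom nd}$, with an explicit constant $\xi_{d,k}$. Their argument relies on Friedman's second eigenvalue theorem, Garland's method and the spectral measure of the arboreal complex. We give a short proof which uses none of these and covers the larger range $k>3d+2d\log_2d$. The main new step is a second moment calculation showing that a few of the Steiner systems remove all the small eigenvalues left by the others.
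\end{abstract}

\section{Introduction}

For a finite graph $G$, write $\kappa_1(G)$ for the number of its spanning trees. The growth rate of this number in random regular graphs was found by McKay. For the matching model his result reads as follows.

\begin{theorem}[\cite{McK81,McK83}]\label{thm:McKay}
Fix $k\geq3$, and for even $n$ let $G_n$ be the union of $k$ independent uniform perfect matchings of $[n]=\{1,\ldots,n\}$. Then $\kappa_1(G_n)^{1/n}$ converges in probability to $(k-1)^{k-1}/(k^2-2k)^{k/2-1}$.
\end{theorem}

Replacing perfect matchings by Steiner systems gives a model of random $d$-dimensional complexes, introduced by Lubotzky, Luria and Rosenthal \cite{LLR19}. Rosenthal and Tenenbaum \cite{RT20} extended Theorem \ref{thm:McKay} to these complexes for $k>4d^2+d+2$. After the matrix tree theorem has turned the count into a product of eigenvalues, their proof has four parts. They establish local convergence to the arboreal complex, and deduce convergence of the spectrum to the measure computed in \cite{Ro14}. They then exclude small eigenvalues by an argument of Abu-Fraiha and Meshulam (see \cite[Appendix A]{RT20}), which applies Friedman's theorem \cite{Fri08} to every link of codimension two and invokes Garland's method \cite{Gar73}. Finally, they integrate the logarithm against the limiting measure by a Chebyshev expansion. We know of no other proof.

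In this paper we prove the theorem of Rosenthal and Tenenbaum directly, under a weaker assumption on $k$. Apart from textbook facts, the only result we quote is the matrix tree theorem.

The proof rests on one estimate: a walk which changes Steiner system at every step is unlikely to be closed (Section \ref{sec:walks}). We use it twice. First, it shows that $2d+1$ of the systems leave only a polynomially small fraction of the eigenvalues near zero. By a variance bound, every further system cuts the dimension of the corresponding subspace by a power of $n$, so that after boundedly many systems nothing is left (Section \ref{sec:gap}). This takes the place of the theorems of Friedman and Garland. Second, the estimate shows that one factor in an exact determinant identity is negligible. The other factor is explicit and gives the constant with no integration (Section \ref{sec:count}).

Several of the tools have a long history. The exposure of a walk in Section \ref{sec:walks} adapts the method of Broder and Shamir \cite{BS87}. Bounding the number of exceptional eigenvalues by counting non-backtracking walks is the density argument of Sarnak and Xue \cite{SX91}; see \cite{GK19} for graphs. Adding random faces in stages to shrink a space of cocycles is familiar from the Linial--Meshulam model, see for example \cite{HKP17}. Our determinant identity is a formula of Ihara--Bass type \cite{Ih66,Ba92}; a general version for hypergraphs with matrix weights appears in \cite{WF11}. What we believe to be new is Proposition \ref{prop:shrink} and the resulting route to the spectral gap.

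\section{Results}\label{sec:results}

\subsection{Preliminaries}

Fix $d\geq1$ and put $N=\binom nd$. The letters $\rho$, $\sigma$ and $\tau$ always stand for subsets of $[n]$ of sizes $d-1$, $d$ and $d+1$ respectively. All our complexes have vertex set $[n]$, dimension $d$ and a complete $(d-1)$-skeleton, so a complex $X$ is determined by its set $X^d$ of $d$-faces.

\paragraph{The upper Laplacian.}
Let $(e_\sigma)$ be the standard basis of $\BR^{\binom{[n]}d}$. For $\tau=\{v_0<\dots<v_d\}$, and for a family $S$ of such sets, define
\[
\partial\tau=\sum_{t=0}^d(-1)^te_{\tau\setminus\{v_t\}},\qquad L_\tau=(\partial\tau)(\partial\tau)^T,\qquad L_S=\sum_{\tau\in S}L_\tau\,.
\]
The upper Laplacian of $X$ is $\Delta=L_{X^d}$. Let $Z$ be the span of all the vectors $\partial\tau$, that is, the space of $(d-1)$-cycles. Every $L_S$ is positive semidefinite, preserves $Z$ and vanishes on $Z^\perp$. We recall two standard facts about the full simplex:
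\begin{equation}\label{eq:simplex}
\dim Z=\binom{n-1}{d}=\Big(1-\frac dn\Big)N,\qquad\qquad \sum_\tau L_\tau f=nf\quad\text{for all } f\in Z\,.
\end{equation}

\paragraph{Weighted counting of trees.}
A \emph{simplicial spanning tree} of $X$ is a subcomplex $T$ with the same $(d-1)$-skeleton for which $\widetilde H_d(T;\BZ)=0$ and $\widetilde H_{d-1}(T;\BZ)$ is finite. The weighted number of these trees is $\kappa_d(X)=\sum_T|\widetilde H_{d-1}(T;\BZ)|^2$. For a complete skeleton, the simplicial matrix tree theorem takes the following form.

\begin{theorem}[\cite{Ka83,DKM09}]\label{thm:MTT}
If $\Delta|_Z$ is invertible, then $\det(\Delta|_Z)=n^{\binom{n-2}{d-1}}\kappa_d(X)$.
\end{theorem}

\paragraph{Random Steiner complexes.}
An \emph{$(n,d)$-Steiner system} is a family $S\subset\binom{[n]}{d+1}$, whose members are called \emph{blocks}, such that every $\sigma$ lies in exactly one block. We consider only those $n$ for which such a system exists. (By \cite{Kee14}, these include all large $n$ satisfying the necessary divisibility conditions.) A random Steiner system is \emph{symmetric} if its law is preserved by all permutations of $[n]$.

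\begin{defn}
A \emph{$(d,k,n)$-random Steiner complex} is a complex $X$ with $X^d=S_1\cup\dots\cup S_k$, where $S_1,\ldots,S_k$ are independent symmetric random $(n,d)$-Steiner systems.
\end{defn}

The uniform model of \cite{RT20} is the case in which each $S_j$ is uniformly distributed.

\paragraph{Reduced words.}
Write $L_j=L_{S_j}$, $L=L_1+\dots+L_k$ and $A_j=I-L_j$. A $d$-face of $X$ belongs to at least one and at most $k$ of the systems, so in the positive semidefinite order
\begin{equation}\label{eq:sandwich}
L/k\preceq\Delta\preceq L\,.
\end{equation}
The supports of the vectors $\partial\tau$, $\tau\in S_j$, partition $\binom{[n]}d$. Hence $L_j/(d+1)$ is an orthogonal projection of rank $N/(d+1)$. The entry $A_j(\sigma,\sigma')$ is $\pm1$ if $\sigma\cup\sigma'\in S_j$ and is $0$ otherwise. The eigenvalues of $A_j$ are $1$ and $-d$, and therefore
\begin{equation}\label{eq:quadratic}
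A_j^2=dI-(d-1)A_j\,.
\end{equation}
A word $w=j_1\cdots j_m$ in the letters $1,\ldots,k$ is \emph{reduced} if consecutive letters are different. We put $A_w=A_{j_1}\cdots A_{j_m}$, with $A_w=I$ for the empty word.

\paragraph{A local trace.}
We measure the diagonal of an $N\times N$ matrix $M$ by the seminorm
\[
\|M\|_*=\frac1n\max_\rho\sum_{\sigma\supset\rho}|M(\sigma,\sigma)|\,.
\]
Clearly $\|I\|_*\leq1$ and $|\tr M|\leq n^d\|M\|_*$, and $0\preceq M\preceq M'$ implies $\|M\|_*\leq\|M'\|_*$.

\subsection{Results}

Our aim is the following theorem.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $k>3d+2d\log_2d$, and let $X_i$ be $(d,k,n_i)$-random Steiner complexes with $n_i\to\infty$. Then, in probability,
\[
\kappa_d(X_i)^{1/\binom{n_i}d}\longrightarrow\xi_{d,k}:=\frac{(k-1)^{k-1}}{(k-1-d)^{\frac k{d+1}-1}\,k^{\frac{d(k-1)-1}{d+1}}}\,.
\]
\end{theorem}

Since $\log_2d\leq d-1$ for every positive integer $d$, we have $3d+2d\log_2d\leq2d^2+d<4d^2+d+2$. Thus Theorem \ref{thm:main} contains the main theorem of \cite{RT20} in every dimension. For $d=1,2,3$ it needs $k\geq4,11,19$ in place of $k\geq8,21,42$. It also applies to the variant in \cite{RT20} where the $S_j$ are symmetric but are Steiner systems only with probability $1-o(1)$. Indeed, conditioning all of them to be Steiner systems preserves both independence and symmetry.

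The assumption on $k$ comes from the spectral gap.

\begin{theorem}\label{thm:gap}
If $k>3d+2d\log_2d$, then there is $c=c(d,k)>0$ such that a $(d,k,n)$-random Steiner complex satisfies $\Delta|_Z\succeq cI$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

Both theorems are derived from the next estimate, which holds for all $k$.

\begin{theorem}\label{thm:walks}
There is $C=C(d)$ such that, for large $n$ and every reduced word $w$ of length $1\leq m\leq2\log_2n$,
\[
\BE\|A_w\|_*\leq d^m\delta_n,\qquad\text{where}\quad\delta_n=\frac{C\log^3n}{n}\,.
\]
\end{theorem}

\paragraph{Conventions.}
Throughout, $n$ is large. The letter $C$ stands for positive deterministic constants which may differ from line to line. They depend only on $d$, $k$ and the exponent $\alpha$ of Section \ref{sec:gap}. The orthogonal projection onto a subspace $K$ is $\Pi_K$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

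\section{Closed walks along reduced words}\label{sec:walks}

\subsection{Walks and routes}

Fix a reduced word $w=j_1\cdots j_m$. A \emph{route} is a sequence $a\in[d]^m$. A route and a starting face $\sigma_0$ determine a walk $\sigma_0,\ldots,\sigma_m$ as follows. At step $t$, let $v_t$ be the vertex which completes $\sigma_{t-1}$ to a block of $S_{j_t}$, and form $\sigma_t$ from $\sigma_{t-1}$ by replacing its $a_t$-th smallest vertex with $v_t$. The walk is \emph{closed} if $\sigma_m=\sigma_0$.

Expanding the product $A_w$ shows that $|A_w(\sigma,\sigma)|$ is at most the number of routes whose walk from $\sigma$ is closed. Let $Y_{\rho,a}$ be the fraction of vertices $v_0\notin\rho$ for which the walk from $\rho\cup\{v_0\}$ with route $a$ is closed. Then
\begin{equation}\label{eq:routes}
\|A_w\|_*\leq\sum_{a\in[d]^m}\max_\rho Y_{\rho,a}\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:walks}}

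Fix $\rho$ and $a$, and put $r=\lceil\log n\rceil$ and $s=d+r(m+1)$. The moment $\BE Y_{\rho,a}^r$ is the probability that $r$ walks, with independent uniform starting vertices $v_0\notin\rho$, are all closed.

By symmetry we may write $S_j=g_j^{-1}(R_j)$, where the $g_j$ are independent uniform permutations of $[n]$, independent of the Steiner systems $R_j$. We condition on the $R_j$, and call $g_j(v)$ the \emph{$j$-label} of $v$. To begin with, mark the vertices of $\rho$ as seen and reveal all their labels. Then follow the $r$ walks one after another, finding $v_0,v_1,\ldots,v_m$ in turn. If $v_t$ has been seen before, in this walk or earlier, we \emph{stop} the walk. Otherwise we mark $v_t$ as seen and reveal all its labels. For $t\geq1$, finding $v_t$ requires only a query to $g_{j_t}^{-1}$, because its $j_t$-label can be read from $R_{j_t}$ and the labels of $\sigma_{t-1}$. At most $s$ vertices are ever seen. A closed walk has $v_m\in\sigma_0$, so it is stopped.

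Given the past, a walk is stopped at $v_0$ with probability at most $s/(n-s)$. Now suppose that $v_t$, with $0\leq t<m$, has just been found and was not seen before, and let $j=j_{t+1}$. Since $w$ is reduced, $g_j$ played no part in finding $v_t$. The $j$-label of $v_t$ is therefore uniform among at least $n-s$ unused labels. The $j$-labels of $\sigma_t\setminus\{v_t\}$ form a known set $\eta$ of size $d-1$. The blocks of $R_j$ containing $\eta$ define a perfect matching of $[n]\setminus\eta$, in which $g_j(v_{t+1})$ is the partner of $g_j(v_t)$. So at most $s$ values of $g_j(v_t)$ make $v_{t+1}$ a seen vertex, and the walk is stopped at $v_{t+1}$ with conditional probability at most $s/(n-s)$.

Thus, given the exploration of the earlier walks, each walk is stopped with probability at most $p=(m+1)s/(n-s)\leq C\log^3n/n$. It follows that $\BE Y_{\rho,a}^r\leq p^r$, and
\[
\BE\max_\rho Y_{\rho,a}\leq\Big(\sum_\rho\BE Y_{\rho,a}^r\Big)^{1/r}\leq n^{(d-1)/r}p\leq e^{d-1}p\,.
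\]
Together with \eqref{eq:routes}, this proves the theorem.\qed

\section{The spectral gap}\label{sec:gap}

We look for subspaces $K\subset Z$ which satisfy
\begin{equation}\label{eq:poincare}
\dist(f,K)^2\leq C\langle(L_1+\dots+L_j)f,f\rangle\qquad\text{for all }f\in Z\,.
\end{equation}
We first find a small one for $j=2d+1$, and then shrink it to $\{0\}$ as $j$ increases to $k$.

\subsection{The first $2d+1$ systems}

Put $\beta=1/\log_2(2d^2)$, so that $0<\beta\leq1$.

\begin{proposition}\label{prop:start}
Let $0<\alpha<\beta$. There is a subspace $K\subset Z$, determined by $S_1,\ldots,S_{2d+1}$, which satisfies \eqref{eq:poincare} with $j=2d+1$ and for which $\BE\|\Pi_K\|_*=o(n^{-\alpha})$.
\end{proposition}

\begin{proof}
Choose $\theta\in(\frac12,1)$ with $\beta\log_2(2\theta^2)>\alpha$, and set $\varepsilon=3-2\theta-1/\theta$. Then $0<\varepsilon\leq1-\theta$. Let $H=L_1+\dots+L_{2d+1}$, and let $K$ be spanned by the eigenvectors of $H|_Z$ with eigenvalue at most $\varepsilon$. Then \eqref{eq:poincare} holds with $C=1/\varepsilon$.

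Let $F_\ell$ be the average of $A_w$ over the reduced words of length $\ell$ in the letters $1,\ldots,2d+1$. Multiplying $F_\ell$ by $A_1+\dots+A_{2d+1}=(2d+1)I-H$ and using \eqref{eq:quadratic} gives $2dF_{\ell+1}+dF_{\ell-1}-(d-1)F_\ell$ for $\ell\geq1$. Hence $F_\ell=p_\ell(H)$, where
\[
p_0=1,\qquad p_1(x)=1-\frac x{2d+1},\qquad 2p_{\ell+1}(x)=\Big(3-\frac xd\Big)p_\ell(x)-p_{\ell-1}(x)\,.
\]
On $[0,\varepsilon]$ we have $p_1\geq\theta p_0$, and $p_\ell\geq\theta p_{\ell-1}>0$ implies $p_{\ell+1}\geq\frac12(3-\varepsilon-1/\theta)p_\ell=\theta p_\ell$. So $p_\ell\geq\theta^\ell$ on this interval, and consequently
\begin{equation}\label{eq:majorant}
\Pi_K\preceq\theta^{-2\ell}F_\ell^TF_\ell\,.
\end{equation}

We claim that any two reduced words $w,w'$ of length $\ell\leq\log_2n$ satisfy
\begin{equation}\label{eq:pairs}
\BE\big\|A_w^TA_{w'}-\ind_{w=w'}\,d^\ell I\big\|_*\leq d^{2\ell}\delta_n\,.
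\end{equation}
This is trivial for $\ell=0$. If the first letters of $w$ and $w'$ differ, it is Theorem \ref{thm:walks} for a word of length $2\ell$. Otherwise $w=jy$ and $w'=jy'$, and by \eqref{eq:quadratic}
\[
A_w^TA_{w'}=d\,A_y^TA_{y'}-(d-1)A_y^TA_jA_{y'}\,.
\]
The last product comes from a reduced word of length $2\ell-1$. Induction and Theorem \ref{thm:walks} now give the bound $d\cdot d^{2\ell-2}\delta_n+(d-1)d^{2\ell-1}\delta_n=d^{2\ell}\delta_n$, as claimed.

Take $\ell=\lfloor\beta\log_2n\rfloor$, so that $d^{2\ell}/n\leq2^{-\ell}$. Since $F_\ell$ is an average over at least $(2d)^\ell$ words, averaging \eqref{eq:pairs} and using \eqref{eq:majorant} yields
\[
\BE\|\Pi_K\|_*\leq\theta^{-2\ell}\big(2^{-\ell}+d^{2\ell}\delta_n\big)\leq C(2\theta^2)^{-\ell}\log^3n=o(n^{-\alpha})\,.\qedhere
\]
\end{proof}

\subsection{Adding one system}

In this subsection $S$ is a symmetric random $(n,d)$-Steiner system, so that $\BP(\tau\in S)=1/(n-d)$ for every $\tau$. Up to a constant, sums over $S$ fluctuate no more than they would if the blocks were chosen independently.

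\begin{lemma}\label{lem:variance}
Every $\varphi:\binom{[n]}{d+1}\to\BR$ satisfies $\Var\big(\sum_{\tau\in S}\varphi(\tau)\big)\leq\frac Cn\sum_\tau\varphi(\tau)^2$.
\end{lemma}

\begin{proof}
By symmetry, the covariance of $\ind_{\tau\in S}$ and $\ind_{\tau'\in S}$ is a number $c_t$ depending only on $t=|\tau\cap\tau'|$, and $0\leq c_{d+1}\leq1/(n-d)$. Given $0\leq t\leq d$, choose $\sigma$ and $\tau$ with $|\sigma\cap\tau|=t$. The sum $\sum_{\tau'\supset\sigma}\ind_{\tau'\in S}$ always equals $1$, so its covariance with $\ind_{\tau\in S}$ vanishes:
\[
(d+1-t)\,c_{t+1}+(n-2d-1+t)\,c_t=0\,.
\]
Hence $|c_t|\leq Cn^{t-d-2}$ for all $t$. At most $Cn^{d+1-t}$ sets $\tau'$ meet a given $\tau$ in $t$ vertices. Therefore the absolute row sums of the covariance matrix are at most $C/n$, and so are its eigenvalues.
\end{proof}

\begin{proposition}\label{prop:shrink}
Let $K\subset Z$ be a fixed subspace. There is a subspace $K'\subset K$, determined by $K$ and $S$, such that
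\[
\BE\dim K'\leq C\|\Pi_K\|_*\dim K
\]
and
\[
\dist(f,K')^2\leq C\dist(f,K)^2+C\langle L_Sf,f\rangle\qquad\text{for all }f\in Z\,.
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi_K$ and $M=\Pi L_S\Pi$, and let $K'$ be spanned by the eigenvectors of $M|_K$ with eigenvalue at most $\frac12$. Every $g\in K$ satisfies $\dist(g,K')\leq\sqrt2\,\|L_S^{1/2}g\|$. Taking $g=\Pi f$ and using $\|L_S\|=d+1$, we get
\[
\dist(f,K')\leq\|f-g\|+\sqrt2\,\|L_S^{1/2}g\|\leq\big(1+\sqrt{2d+2}\,\big)\|f-g\|+\sqrt2\,\|L_S^{1/2}f\|\,,
\]
which gives the second assertion.

By \eqref{eq:simplex}, $\BE M=\frac n{n-d}\Pi$. So $M-\BE M$ has at least $\dim K'$ eigenvalues below $-\frac12$, and
\[
\dim K'\leq4\|M-\BE M\|_{\HS}^2\,.
\]
All diagonal entries of $L_S$ equal $1$. Separating them from the other entries gives $M=\Pi+\sum_{\tau\in S}M_\tau$, with the deterministic matrices
\[
M_\tau=\sum_{\substack{\sigma,\sigma'\subset\tau\\ \sigma\neq\sigma'}}L_\tau(\sigma,\sigma')\,(\Pi e_\sigma)(\Pi e_{\sigma'})^T\,.
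\]
This sum has $d(d+1)$ terms, and the term indexed by $(\sigma,\sigma')$ has squared Hilbert--Schmidt norm $\Pi(\sigma,\sigma)\Pi(\sigma',\sigma')$. Such a pair determines both $\tau=\sigma\cup\sigma'$ and $\rho=\sigma\cap\sigma'$. Applying Lemma \ref{lem:variance} to each entry of $M$, we conclude that
\[
\BE\|M-\BE M\|_{\HS}^2\leq\frac Cn\sum_\tau\|M_\tau\|_{\HS}^2\leq\frac Cn\sum_\sigma\Pi(\sigma,\sigma)\sum_{\rho\subset\sigma}\sum_{\sigma'\supset\rho}\Pi(\sigma',\sigma')\leq C\|\Pi\|_*\tr\Pi\,.
\]
Since $\tr\Pi=\dim K$, the first assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

The assumption on $k$ says that $(k-2d)\beta>d$. Choose $0<\alpha<\beta$ with $(k-2d)\alpha>d$, and let $K_{2d+1}$ be the subspace given by Proposition \ref{prop:start}. By Markov's inequality, the event $E=\{\|\Pi_{K_{2d+1}}\|_*\leq n^{-\alpha}\}$ has probability $1-o(1)$.

For $j=2d+2,\ldots,k$, condition on $S_1,\ldots,S_{j-1}$ and apply Proposition \ref{prop:shrink} to $K_{j-1}$ and $S_j$, obtaining $K_j\subset K_{j-1}$. By induction, each $K_j$ satisfies \eqref{eq:poincare}. The event $E$ is determined by the first $2d+1$ systems. On it we have $\dim K_{2d+1}\leq n^{d-\alpha}$ and, since the subspaces decrease, $\|\Pi_{K_j}\|_*\leq n^{-\alpha}$ for all $j$. Therefore
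\[
\BE[\ind_E\dim K_k]\leq(Cn^{-\alpha})^{k-2d-1}\,n^{d-\alpha}\longrightarrow0\,.
\]
So $K_k=\{0\}$ with probability $1-o(1)$. In that case \eqref{eq:poincare} and \eqref{eq:sandwich} give $\|f\|^2\leq C\langle Lf,f\rangle\leq Ck\langle\Delta f,f\rangle$ for all $f\in Z$.\qed

\section{The growth rate of the weighted tree count}\label{sec:count}

\subsection{Proof of Theorem \ref{thm:main}}

What remains is a deterministic statement.

\begin{proposition}\label{prop:det}
Let $k>d+1$ and $c>0$. Consider a sequence of $k$-tuples of $(n,d)$-Steiner systems, with $n\to\infty$, such that $\Delta|_Z\succeq cI$ and $\tr A_w=o(N)$ for every fixed non-empty reduced word $w$. Then $\det(\Delta|_Z)^{1/N}\to\xi_{d,k}$.
\end{proposition}

By Theorem \ref{thm:walks}, $N^{-1}\tr A_w\to0$ in probability for each of the countably many non-empty reduced words. By Theorem \ref{thm:gap}, $\Delta|_Z\succeq cI$ with probability $1-o(1)$. Hence every subsequence of $(X_i)$ has a further subsequence which almost surely satisfies the hypotheses of Proposition \ref{prop:det} from some point on. Since $\binom{n-2}{d-1}\log n=o(N)$, Theorem \ref{thm:MTT} shows that $\kappa_d(X_i)^{1/N}\to\xi_{d,k}$ almost surely along this further subsequence. This proves convergence in probability.\qed

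\subsection{Proof of Proposition \ref{prop:det}}

For $0<u<1/d$, define
\[
z(u)=\frac{(1-du)(1-(k-1)u)}u,\qquad\qquad\psi(u)=\frac1u\,(1-du)^{1-\frac k{d+1}}(1+u)^{1-\frac{kd}{d+1}}\,.
\]
The point $u_0=1/(k-1)$ lies in this range, and substitution gives $z(u_0)=0$ and $\psi(u_0)=\xi_{d,k}$.

\paragraph{A determinant identity.}
Let $B$ be the $k\times k$ block matrix whose $(i,j)$ block is $A_j$ for $i\neq j$ and $0$ for $i=j$. Then
\[
I-uB=\operatorname{diag}(I+uA_1,\ldots,I+uA_k)-u\,(I\ \cdots\ I)^T(A_1\ \cdots\ A_k)\,,
\]
and the rule $\det(I-PQ)=\det(I-QP)$ gives
\[
\det(I-uB)=\prod_{j=1}^k\det(I+uA_j)\cdot\det\Big(I-\sum_{j=1}^kuA_j(I+uA_j)^{-1}\Big)\,.
\]
Looking at the two eigenspaces of $L_j$, we find
\[
\det(I+uA_j)=(1-du)^{\frac N{d+1}}(1+u)^{\frac{dN}{d+1}},\qquad uA_j(I+uA_j)^{-1}=\frac u{1+u}\Big(I-\frac{L_j}{1-du}\Big)\,.
\]
Thus $I-\sum_juA_j(I+uA_j)^{-1}=\frac u{(1+u)(1-du)}\,(L+z(u)I)$, and so
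\begin{equation}\label{eq:Bass}
\det(L+z(u)I)=\psi(u)^N\det(I-uB)\,.
\end{equation}

\paragraph{Small $u$.}
Let $0<u<1/(dk)$. For each $m\geq1$, the trace of $B^m$ is the sum of $\tr A_w$ over the reduced words of length $m$ whose first and last letters differ, so it is $o(N)$. Also $\|B\|\leq dk$, so $|\tr B^m|\leq kN(dk)^m$. By dominated convergence,
\begin{equation}\label{eq:zeta}
\frac1N\log\det(I-uB)=-\sum_{m\geq1}\frac{u^m}m\cdot\frac{\tr B^m}N\longrightarrow0\,.
\end{equation}
Next we replace $L$ by $\Delta$. They differ only through repeated blocks, and
\[
\tr(L-\Delta)\leq(d+1)\sum_{i<j}|S_i\cap S_j|=\frac1d\sum_{i<j}\tr(A_iA_j)=o(N)\,.
\]
By \eqref{eq:sandwich}, the ordered eigenvalues of $L$ dominate those of $\Delta$. Hence, for fixed $z>0$,
\begin{equation}\label{eq:repeat}
0\leq\log\det(L+zI)-\log\det(\Delta+zI)\leq\tr(L-\Delta)/z=o(N)\,.
\end{equation}
Define $G_n(z)=\frac1N\sum_\lambda\log(\lambda+z)$, where $\lambda$ runs over the eigenvalues of $\Delta|_Z$ with multiplicity. By \eqref{eq:simplex}, this omits only $o(N)$ eigenvalues of $\Delta$, all equal to $0$. So \eqref{eq:Bass}, \eqref{eq:zeta} and \eqref{eq:repeat} give
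\begin{equation}\label{eq:small}
G_n(z(u))\longrightarrow\log\psi(u)\qquad\text{for }0<u<1/(dk)\,.
\end{equation}

\paragraph{Continuation to $u_0$.}
The eigenvalues of $\Delta|_Z$ lie in $[c,k(d+1)]$. The functions $G_n$ are therefore holomorphic and locally uniformly bounded on the half-plane $\operatorname{Re}z>-c$, and by \eqref{eq:small} they converge on an interval. By Vitali's theorem they converge on the whole half-plane to a holomorphic function $G$. The functions $G(z(u))$ and $\log\psi(u)$ are real analytic on $(0,u_0]$, where $z(u)\geq0$. They agree for small $u$, and hence also at $u_0$. Consequently
\[
\frac1N\log\det(\Delta|_Z)=G_n(0)\longrightarrow G(z(u_0))=\log\psi(u_0)=\log\xi_{d,k}\,,
\]
which completes the proof.\qed

\section{Open problems}

Rosenthal and Tenenbaum \cite{RT20} conjecture that, for uniform systems, the conclusion of Theorem \ref{thm:main} holds for all $k>d+1$. We have not settled the range $d+1<k\leq3d+2d\log_2d$. Theorem \ref{thm:walks} and Proposition \ref{prop:det} are valid there, so the conjecture would follow from a positive answer to the next question.

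\begin{question}
Does the conclusion of Theorem \ref{thm:gap} hold for every $k>d+1$, at least for uniformly distributed Steiner systems?
\end{question}

\end{document}
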